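# Global weak solutions of the zero Mach number system up to the sharp entropy threshold, and from vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bresch, Giovangigli and Zatorska constructed global weak solutions of the zero Mach number system when viscosity and conductivity satisfy an algebraic relation with a parameter $0<\kappa<1$, and the density is bounded above and away from zero. We replace their hypotheses by a weaker explicit inequality and also treat bounded domains. For ordinary gases, and for the full Kazhikhov–Smagulov model, we obtain solutions for arbitrarily large velocities and density gradients up to an explicit density contrast. This contrast is optimal for the entropy method. For hard spheres it is $T_{\max}/T_{\min}<25/9$. For a class of laws that includes degenerate viscosities, we also remove both bounds on the initial density.

## 1. Introduction

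Let $d\in\{2,3\}$, and let $\Omega$ be $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ or a smooth bounded domain. We study
$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\quad
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla\pi=2\operatorname{div}(\mu(\rho)Du),\quad
\operatorname{div}u=-\Delta\varphi(\rho),\tag{1}
$$
with $\varphi'>0$. Here $Du$ and $Au$ are the symmetric and antisymmetric parts of $\nabla u$. Any bulk viscosity term is absorbed in $\pi$. For an initial density with values in $[r,R]$, put
$$
w=u+\nabla\varphi(\rho),\qquad K(s)=\int_r^s\tau\varphi'(\tau)\,d\tau,\qquad f=2\mu-K .
$$
Then $\operatorname{div}w=0$, and the mass equation becomes
$$
\partial_t\rho+w\cdot\nabla\rho=\Delta K(\rho).\tag{2}
$$
On $\partial\Omega$ we impose $w=0$ and $\partial_n\rho=0$, as in [6, 7].

### Previous results

Lions [9, §8.8] obtained global weak solutions in two dimensions for densities close to a constant, and left the three-dimensional problem open. Bresch, Essoufi and Sy [1] and Liao [8] treated large data when $K'=2\mu'$. Sy [12] allowed vacuum in a pollutant model of that type.

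The main theorem of Bresch, Giovangigli and Zatorska [2, Theorem 1] gives global weak solutions on the torus if $0<r\le\rho_0\le R<\infty$ and
$$
K'=2\kappa\mu',\qquad 0<\kappa<1,\qquad s\mu'(s)>\tfrac{d-1}{d}\mu(s)>0\quad\text{on }[r,R].\tag{3}
$$
(Our $\varphi$ is $2\kappa$ times theirs.) Under (3) the viscosity decreases with temperature, which excludes ordinary gases. Their Theorem 3 replaces (3) by the inequalities (18) below and covers densities close to a constant.

For Fick's law $\varphi=\lambda\log\rho$ with constant $\mu$, Kazhikhov and Smagulov [7] proved existence if $\lambda(R-r)<2\mu$, but only after deleting the terms of order $\lambda^2$. For the full model, Kacedan and Soga [6] require
$$
\min\mu>\tfrac\lambda2(R-r)+C_\Omega\tfrac{R^2}{r}\big(\lambda+\max|\mu'|\big),\qquad C_\Omega\ge1.\tag{4}
$$
The global results in [4, 13, 14] assume that the density is close to a constant. To my knowledge, these are the best results available.

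### What is new

- Theorem 1 gives an existence criterion that contains (3), (4) and (18).
- Corollary 2 extends the $\kappa$-entropy to all real $\kappa\neq0$ and to constant viscosity. For ordinary gases and for the full Kazhikhov–Smagulov model, it reduces the criterion to the single inequality $K<2\mu$.
- Theorem 3 allows vacuum, unbounded initial density and degenerate viscosity.
- Proposition 4 shows that the entropy method cannot pass the threshold $K=2\mu$.

Existence for arbitrary laws and arbitrary density contrast is not proved here. Proposition 4 limits the method and is not a nonexistence result.

## 2. Results

Let $\mathcal V$ be the space of smooth divergence-free fields, compactly supported if $\Omega$ has a boundary. Let $\mathbf H$ and $\mathbf V$ be its closures in $L^2$ and $H^1$. Let $H^2_N=\{g\in H^2:\partial_ng=0\}$, with $H^2_N=H^2$ on the torus.

A *global weak solution* is a pair $(\rho,w)$ with $r\le\rho\le R$ and
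$$
w\in L^\infty(0,\infty;\mathbf H)\cap L^2_{\rm loc}([0,\infty);\mathbf V),\qquad
K(\rho)\in L^\infty(0,\infty;H^1)\cap L^2_{\rm loc}([0,\infty);H^2_N),\tag{5}
$$
such that (2) holds a.e., $\rho(0)=\rho_0$, and for all $\phi\in\mathcal V$ and a.e. $t$,
$$
\int\rho w(t)\cdot\phi=\int\rho_0w_0\cdot\phi+\int_0^t\!\!\int\big(\rho u\otimes u-2\mu(\rho)Du\big):\nabla\phi,\qquad u=w-\nabla\varphi(\rho).\tag{6}
$$
Since $\rho w-\rho u=\nabla K(\rho)$, (6) is the momentum equation in (1). By (11) below, $u\in L^\infty L^2\cap L^2_{\rm loc}H^1$, and $\rho\in L^2_{\rm loc}H^2$ if $\varphi\in C^2$. This is the energy class used in [2].

Given constants $a,c,\eta\ge0$ and $b\in\mathbb R$, define
$$
B(s)=(s+c)K'(s)-\tfrac{d-1}{d}\big(K(s)+a\big),\qquad
F(s)=b+\eta K(s)+\int_r^s\Big(1+\frac c\tau\Big)\,df(\tau).
$$
For continuous $f$, the last integral is defined by integration by parts. Our hypothesis is:

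> **(E)** There are $a,c,\eta\ge0$, $b\in\mathbb R$ and $\delta>0$ such that, on $[r,R]$,
> $$f\ge\delta,\qquad B\ge0,\qquad F^2\le4\eta\,(K+a)(f-\delta).$$

Let $\psi'(s)=K'(s)/(s+c)$ and $\nabla_0^2\psi=\nabla^2\psi-\frac1d(\Delta\psi)\,\mathrm{Id}$. With all functions evaluated at $\rho$, set
$$
E=\frac12\int\rho|w|^2+\frac\eta2\int\frac{|\nabla K(\rho)|^2}{\rho+c},
$$
$$
Q=K|Aw|^2+f|Dw|^2-F\,Dw:\nabla_0^2\psi+\eta(K+a)|\nabla_0^2\psi|^2+\eta B(\Delta\psi)^2 .
$$
Condition (E) gives the pointwise bound $Q\ge K|Aw|^2+\delta|Dw|^2$.

**Theorem 1.** *Let $0<r<R<\infty$, $\mu\in C([r,R])$ and $\varphi\in C^1([r,R])$ with $\varphi'>0$. Assume (E). For every $\rho_0\in H^1$ with $r\le\rho_0\le R$ and every $w_0\in\mathbf H$, there is a global weak solution with*
$$
\operatorname*{ess\,sup}_{t>0}\big(\|w\|_2^2+\|\nabla\rho\|_2^2\big)+\int_0^\infty\!\big(\|\nabla w\|_2^2+\|\nabla^2K(\rho)\|_2^2\big)\le C\big(\|w_0\|_2^2+\|\nabla\rho_0\|_2^2\big).\tag{7}
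$$
*If $\Omega$ is the torus or is convex, then also*
$$
E(t)+\int_0^t\!\!\int Q\le E(0)\quad\text{for a.e. }t.\tag{8}
$$

The applications involve two conditions on $[r,R]$:
$$
\text{(T)}\quad K(s)<2\mu(s),\qquad\qquad \text{(M)}\quad sK'(s)\ge\tfrac{d-1}{d}K(s).
$$
Condition (M) is McCann's displacement convexity condition [10].

For an ideal gas, the temperature $T$ is proportional to $1/\rho$, and $\rho K'(\rho)=k(T)/C_P$. Here $k$ is the heat conductivity and $C_P$ the specific heat. We take $\mu,k$ positive and $C^1$, and write
$$
\Pr=C_P\mu/k,\qquad \omega=d\log\mu/d\log T .
$$
Both may depend on $T$.

**Corollary 2.** *Let $\mu>0$. Condition (E), and hence the conclusion of Theorem 1, holds in each of the following cases.*

**(a)** *$f=f(r)+\beta K$ for some $\beta\in\mathbb R$, and (T) and (M) hold. If $\beta=0$, (M) is not needed.*

**(b)** *The fluid is an ideal gas with initial temperature in $[T_-,T_+]$,*
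$$
\int_{T_-}^{T_+}\frac{k(T)}{C_P\,T}\,dT<2\mu|_{T=T_-},\tag{9}
$$
*and one of the following holds throughout $[T_-,T_+]$:*

- *(i) $\Pr\le\frac{d}{2(d-1)}$ and $0\le\omega\Pr\le4$;*
- *(ii) $\Pr\le1$ and $0\le\omega\Pr\le\frac34$.*

**(c)** *$\varphi=\lambda\log s$, and either $\mu$ is affine with $\lambda(R-r)<2\mu(R)$, or $\mu\in C^1$ with $(\lambda+\max|\mu'|)(R-r)<\min\mu$.*

**(d)** *The hypotheses (18) of [2, Theorem 3] hold.*

**Comparison with the main theorem of [2].** The relation $K'=2\kappa\mu'$ is case (a) with $\beta=(1-\kappa)/\kappa$, and $\kappa$ may now be any nonzero real number. Constant viscosity is $\beta=-1$.

For $0<\kappa<1$, (T) is automatic, and (M) reads
$$
s\mu'(s)\ge\tfrac{d-1}d\big(\mu(s)-\mu(r)\big).
$$
This is weaker than (3). It holds for every convex $\mu$ with $\mu'>0$. It also holds for $\mu=\sqrt\rho$ with $d=3$ and $R\le16r$, a law that (3) excludes on every interval.

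For these $\kappa$, $E$ is the $\kappa$-entropy of [2]. On the torus, $\int Q$ equals their dissipation, because $|Dw|^2-|Aw|^2$, $Dw:\nabla^2\varphi$ and $|\nabla^2\varphi|^2-(\Delta\varphi)^2$ have integral zero.

**Gases and mixtures.** Case (b)(i) includes Sutherland's law with $\Pr=0.71$. If $\mu\propto T^\omega$ and $\Pr$ is constant, (9) becomes
$$
T_+/T_-<(1+2\omega\Pr)^{1/\omega}.
$$
The right side is $25/9$ for hard spheres ($\omega=\frac12$, $\Pr=\frac23$). For Lions's model with constant $\mu,k$ and $\Pr\le1$, the condition is $T_+/T_-<e^{2\Pr}$.

Case (c) gives existence for the full Kazhikhov–Smagulov model under exactly the condition that [7] needed for the truncated one. It also improves (4).

**Theorem 3 (vacuum and unbounded density).** *Let $\Omega=\mathbb T^d$, $0\le r<R\le\infty$ and $I=[r,R]\cap\mathbb R$. Let $K\in C(I)\cap C^1(I\setminus\{0\})$ satisfy (M) and*
$$
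K(r)=0,\qquad K'>0,\qquad \liminf_{s\downarrow r}K'(s)>0 .
$$
*Put $\varphi'=K'/s$, and assume $f=f(r)+\beta K\ge0$ on $I$ with $\beta\ne0$.*

*Let $w_0\in\mathbf H$, and let $\rho_0\in L^1$ take values in $I$, with $\rho_0\not\equiv r$. Assume that the truncations $\rho_{0,n}=\min\{\max\{\rho_0,r+\frac1n\},n\}$ lie in $H^1$ and that*
$$
E(0):=\frac12\int\rho_0|w_0|^2+\frac{|\beta|}2\lim_{n\to\infty}\int\frac{|\nabla K(\rho_{0,n})|^2}{\rho_{0,n}}<\infty .
$$
*Then there is a pair $(\rho,w)$ with the following properties.*

1. *For each $\tau>0$, the values of $\rho$ for $t\ge\tau$ lie in a compact subinterval of $I\setminus\{r\}$ that depends only on $\tau$, $K$ and $\int\rho_0$. On $[\tau,\infty)$ the pair has the regularity (5) and satisfies (2).*
2. *$\rho(t)\to\rho_0$ in distributions as $t\to0$. Equation (6) holds, and its inner integral belongs to $L^2_{\rm loc}([0,\infty))$ as a function of time.*
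3. *Inequality (8) holds with $a=b=c=0$ and $\eta=|\beta|$.*

For example, take $\mu=\rho^\alpha$ with $1-\frac1d\le\alpha\le1$, and $K=2\kappa\mu$ with $0<\kappa<1$. Then the bounds $0<r\le\rho_0\le R$ of [2] can be dropped: finite mass and finite $\kappa$-entropy suffice. Theorem 3 also covers the full Kazhikhov–Smagulov model with constant $\mu$ and $0\le\rho_0\le2\mu/\lambda$, including both endpoints.

**Proposition 4 (optimality of the threshold).** *Let $\Omega=\mathbb T^d$, let $\mu,\varphi$ be smooth on $[r,R]\subset(0,\infty)$, and suppose $K(s_1)>2\mu(s_1)$ for some $s_1\in[r,R]$. Let*
$$
\mathcal E=\tfrac12\int\rho|w|^2+\mathcal F(\rho),
$$
*where $\mathcal F$ is any differentiable functional on smooth densities. For every $C>0$ there are smooth data with $r\le\rho_0\le R$ such that any smooth solution with these data satisfies $\mathcal E'(0)>C(1+|\mathcal E(0)|)$.*

Thus beyond the threshold no such functional satisfies even a linear Gronwall inequality. For local smooth solutions, see [4, 5].

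## 3. Approximate solutions and the entropy identity

In this section $0<r<R<\infty$, $\mu$ is continuous, and $K\in C^1$ with $K'>0$. We use neither (E) nor the normalization $K(r)=0$. Write $\theta=K(\rho)$, and $\varphi,\psi$ for $\varphi(\rho),\psi(\rho)$.

For $\theta\in H^2_N$ and $w\in\mathbf V$, elliptic regularity and integration by parts give
$$
\|\nabla^2\theta\|_2\le C\|\Delta\theta\|_2,\quad
\|\nabla\theta\|_4^2\le C\|\theta\|_\infty\|\Delta\theta\|_2,\quad
\|Dw\|_2^2=\|Aw\|_2^2=\tfrac12\|\nabla w\|_2^2.\tag{10}
$$
Since $d\varphi/d\theta=1/\rho$ and $d\psi/d\theta=1/(\rho+c)$, both $\varphi$ and $\psi$ are $C^2$ functions of $\theta$. By (10), any $C^2$ function $G$ satisfies
$$
G(\theta)\in H^2_N,\qquad\|\nabla^2G(\theta)\|_2\le C\|\Delta\theta\|_2.\tag{11}
$$

Fix increasing finite-dimensional spaces $X_n\subset\mathcal V$ whose union is dense in $\mathcal V$ for the $C^2$ norm. We discretize only the momentum equation.

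**Lemma 5.** *Let $w\in C([0,t_*];X_n)$, and let $\rho_0\in H^1$ take values in $[r,R]$. Then (2) has a unique solution with values in $[r,R]$ and*
$$
\theta\in L^2H^2_N\cap H^1L^2\cap C([0,t_*];H^1).
$$
*These norms are bounded in terms of $t_*$, $\|w\|_\infty$ and $\|\rho_0\|_{H^1}$. The map $w\mapsto\theta$ is continuous into $C([0,t_*];L^2)\cap L^2H^1$.*

*For $\Phi$ of class $C^1$ and piecewise $C^2$,*
$$
\frac d{dt}\int\Phi(\rho)=-\int\Phi''(\rho)K'(\rho)|\nabla\rho|^2.\tag{12}
$$
*At times when $K'(\rho)\ge\nu>0$,*
$$
\frac d{dt}\|\nabla\theta\|_2^2+\nu\|\Delta\theta\|_2^2\le C\nu^{-1}\|\theta\|_\infty^2\|\nabla w\|_2^2.\tag{13}
$$

*Proof.* Extend $K$ to a $C^1$ function that is affine on each side of $[r,R]$. Then $h=K'\circ K^{-1}$ is continuous and lies between two positive constants. Equation (2) reads
$$
\partial_t\theta=h(\theta)\Delta\theta-w\cdot\nabla\theta .
$$
Apply the Galerkin method with eigenfunctions of the Neumann or periodic Laplacian. Testing with $-\Delta\theta$ and using Gronwall's lemma bounds $\nabla\theta$ in $L^\infty L^2$ and $\Delta\theta$ in $L^2L^2$. The equation then bounds $\partial_t\theta$ in $L^2L^2$. The Aubin–Lions lemma allows passage to the limit.

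Multiplying (2) by $\Phi'(\rho)$ gives (12). The choices $\Phi=(\rho-\ell)_+^2$ and $\Phi=(\ell-\rho)_+^2$ show that $\sup\rho$ is nonincreasing and $\inf\rho$ is nondecreasing.

The difference $z$ of two solutions has mean zero. With $\zeta=(-\Delta)^{-1}z$,
$$
\tfrac12\tfrac d{dt}\|\nabla\zeta\|_2^2+(\min K')\|z\|_2^2\le\|w\|_\infty\|z\|_2\|\nabla\zeta\|_2 .
$$
This gives uniqueness. Continuity in $w$ follows from compactness and uniqueness.

Finally,
$$
\tfrac12\tfrac d{dt}\|\nabla\theta\|_2^2+\int K'(\Delta\theta)^2=\int(w\cdot\nabla\theta)\Delta\theta=-\int Dw:\nabla\theta\otimes\nabla\theta .
$$
With (10) and Young's inequality this gives (13), as in [2]. ∎

**Lemma 6.** *For $\rho_0$ as above and $w_0\in\mathbf H$, there is a local solution $(\rho,w)$, with $w\in H^1(0,t_*;X_n)$, of (2) and of (6) for $\phi\in X_n$. It satisfies $\int\rho_0|w(0)|^2\le\int\rho_0|w_0|^2$. It can be continued as long as $\|w\|_2+\|\nabla\theta\|_2$ stays bounded.*

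*Proof.* Let $w^0$ be the orthogonal projection of $w_0$ onto $X_n$ in $L^2(\rho_0\,dx)$. Take $\bar w$ in the closed unit ball about $w^0$ in $C([0,t_*];X_n)$, with $t_*\le1$. Let $\rho$ solve (2) with drift $\bar w$. Define $w(t)\in X_n$ by (6), with $\bar u=\bar w-\nabla\varphi$ on the right side.

For a basis $(\phi_i)$ of $X_n$, the matrix $(\int\rho\,\phi_i\cdot\phi_j)$ is uniformly positive definite and bounded in $H^1(0,t_*)$. By Lemma 5 and (11), the inner integral in (6) is bounded in $L^2(0,t_*)$. Hence $w$ is bounded in $H^1(0,t_*;X_n)$, and $\|w(t)-w^0\|\le C\sqrt t$.

So for small $t_*$ the map $\bar w\mapsto w$ sends the ball into a compact subset of itself. It is continuous: by Lemma 5, convergence of $\bar w$ gives strong convergence of $\rho$ and $\bar u$, and weak $L^2$ convergence of $D\bar u$. Schauder's theorem gives a fixed point. For fixed $n$, the time $t_*$ depends on the data only through a bound for $\|w^0\|_2+\|\nabla\theta(0)\|_2$. ∎

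The next lemma is the main step. The diffusion part of its proof is the classical calculation for the generalized Fisher information; see [3]. The coupling with the kinetic energy extends that of [2]. Identity (16) is also used in [6]. The shift $c$ exploits the fact that (2) keeps its form under $\rho\mapsto\rho+c$.

**Lemma 7.** *For all $a,c,\eta\ge0$ and $b\in\mathbb R$, the solutions of Lemma 6 satisfy*
$$
\frac{dE}{dt}+\int Q=-\eta\int_{\partial\Omega}(\theta+a)\,\mathrm{II}(\nabla\psi,\nabla\psi).\tag{14}
$$
*Here $\mathrm{II}$ is the second fundamental form, nonnegative for convex $\Omega$. On the torus the right side is zero.*

*Proof.* **Kinetic energy.** Differentiate (6) in time and take $\phi=w(t)$. Using $\partial_t\rho=-\operatorname{div}(\rho u)$ and $\rho(u-w)=-\nabla\theta$, we get
$$
\frac d{dt}\frac12\int\rho|w|^2+2\int\mu\,Du:Dw=-\int\partial_i\theta\,u_j\,\partial_jw_i=\int\theta\,\partial_iu_j\,\partial_jw_i .
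$$
Now $\partial_iu_j\,\partial_jw_i=Du:Dw-|Aw|^2$ and $Du=Dw-\nabla^2\varphi$. Therefore
$$
\frac d{dt}\frac12\int\rho|w|^2+\int\big(K|Aw|^2+f|Dw|^2\big)=\int f\,Dw:\nabla^2\varphi.\tag{15}
$$

**The cross term.** Let $g\in C^1([r,R])$ and $\chi\in\{\varphi,\psi\}$. The tensor $\nabla g(\rho)\otimes\nabla\chi$ is symmetric and $\operatorname{div}w=0$, so
$$
\int g(\rho)\,Dw:\nabla^2\chi=-\int Dw:\nabla g(\rho)\otimes\nabla\chi.\tag{16}
$$
In particular, constants in $g$ contribute nothing. If $f\in C^1$, then
$$
\nabla(F-\eta K)\otimes\nabla\psi=\frac{\rho+c}{\rho}\,\nabla f\otimes\frac{\nabla\theta}{\rho+c}=\nabla f\otimes\nabla\varphi .
$$
Hence
$$
\int f\,Dw:\nabla^2\varphi=\int(F-\eta K)\,Dw:\nabla^2\psi.\tag{17}
$$
The map $f\mapsto F$ is continuous in the uniform norm, so (17) extends to continuous $f$.

**Fisher information.** Put $\sigma=\rho+c$, and let $G=G(\theta)$ with $dG/d\theta=\sigma^{-1/2}$. Then
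$$
J:=\frac12\int\frac{|\nabla\theta|^2}{\sigma}=\frac12\|\nabla G\|_2^2,\qquad G\in L^2H^2_N\cap H^1L^2 .
$$
Thus $J'=-\int\partial_tG\,\Delta G$, where $\partial_tG=-w\cdot\nabla G+\sigma^{-1/2}K'\Delta\theta$.

By (16), the transport term contributes
$$
\int(w\cdot\nabla G)\Delta G=-\int Dw:\nabla\theta\otimes\nabla\psi=\int K\,Dw:\nabla^2\psi .
$$

From $\nabla G=\sigma^{1/2}\nabla\psi$ and $\nabla\theta=K'\nabla\rho=\sigma\nabla\psi$ we obtain
$$
\sigma^{-1/2}K'\Delta G=K'\Delta\psi+\tfrac12|\nabla\psi|^2,\qquad
K'\Delta\theta=\sigma K'\Delta\psi+\nabla\theta\cdot\nabla\psi .
$$
So the diffusion term contributes
$$
-\int\Delta\theta\,\big(K'\Delta\psi+\tfrac12|\nabla\psi|^2\big)=-\int\sigma K'(\Delta\psi)^2+\int\nabla\theta\cdot Y,
$$
where $Y=\nabla^2\psi\,\nabla\psi-\Delta\psi\,\nabla\psi$.

For smooth $\psi$ with $\partial_n\psi=0$, we have $Y\cdot n=-\mathrm{II}(\nabla\psi,\nabla\psi)$ and
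$$
\operatorname{div}Y=|\nabla^2\psi|^2-(\Delta\psi)^2=|\nabla_0^2\psi|^2-\tfrac{d-1}d(\Delta\psi)^2 .
$$
Therefore
$$
\int\nabla\theta\cdot Y=-\int(\theta+a)\Big(|\nabla_0^2\psi|^2-\tfrac{d-1}d(\Delta\psi)^2\Big)-\int_{\partial\Omega}(\theta+a)\,\mathrm{II}(\nabla\psi,\nabla\psi).
$$
For fixed $\theta\in H^2$, both sides are continuous in $\psi\in H^2_N$, because $H^2\subset W^{1,4}\cap C(\overline\Omega)$. By density the formula holds for our $\psi$. We have shown that
$$
J'+\int\Big((K+a)|\nabla_0^2\psi|^2+B(\Delta\psi)^2\Big)=\int K\,Dw:\nabla^2\psi-\int_{\partial\Omega}(\theta+a)\,\mathrm{II}(\nabla\psi,\nabla\psi).
$$
Multiply by $\eta$, add (15), and use (17) and $\operatorname{tr}Dw=0$. This gives (14). ∎

**Lemma 8.** *Let $(\rho_n,w_n)$ be solutions as in Lemma 6, with $w_n(t)\in X_n$. Suppose that on $[t_0,t_1]$:*

- *$\rho_n$ takes values in a fixed interval $[r,R]$;*
- *$w_n$ is bounded in $L^\infty\mathbf H\cap L^2\mathbf V$;*
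- *$\theta_n$ is bounded in $L^\infty H^1\cap L^2H^2_N$.*

*Then, along a subsequence, $\rho_n\to\rho$ in $C([t_0,t_1];L^2)$, and $(w_n,\nabla\theta_n)\to(w,\nabla\theta)$ in $L^2L^2$ and in $L^2$ for a.e. $t$. The limit solves (2), and*
$$
\rho_nu_n\otimes u_n-2\mu(\rho_n)Du_n\rightharpoonup\rho u\otimes u-2\mu(\rho)Du\quad\text{in }L^1 .
$$
*If $Q$ is a nonnegative quadratic form at each density in $[r,R]$, then $\int_{t_0}^t\!\int Q\le\liminf\int_{t_0}^t\!\int Q_n$ for all $t\le t_1$.*

*Proof.* The derivative $\partial_t\theta_n=K'\Delta\theta_n-w_n\cdot\nabla\theta_n$ is bounded in $L^2L^{3/2}$. By the Aubin–Lions–Simon lemma, a subsequence of $\theta_n$ converges in $C L^2\cap L^2H^1$ and a.e. We may also assume $w_n\rightharpoonup w$ in $L^2\mathbf V$.

For $\phi\in X_m$ and $n\ge m$, (6) bounds $\int\rho_nw_n\cdot\phi$ in $H^1(t_0,t_1)$. By Arzelà–Ascoli and a diagonal argument, $\rho_nw_n(t)$ converges weakly in $\mathbf H'$ for every $t$. The embedding $\mathbf H'\subset\mathbf V'$ is compact, so $\rho_nw_n\to\rho w$ in $L^2\mathbf V'$. Hence
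$$
\iint\rho_n|w_n|^2\to\iint\rho|w|^2 .
$$
Since $\sqrt{\rho_n}w_n\rightharpoonup\sqrt\rho\,w$, it follows that $w_n\to w$, and hence $u_n\to u$, in $L^2L^2$.

By (11), $\nabla^2\varphi_n$ and $\nabla^2\psi_n$ converge weakly in $L^2L^2$. Continuous functions of $\rho_n$ converge boundedly a.e. This gives (2) and the convergence of the flux.

Finally, write $Q=|\Lambda(\rho)(\nabla w,\nabla^2\psi)|^2$, where $\Lambda$ is the continuous nonnegative square root of the form. Weak lower semicontinuity of the $L^2$ norm gives the last claim. ∎

## 4. Proof of Theorem 1

Take the solutions of Lemma 6. By (E) and (10), $\int Q\ge\frac\delta2\|\nabla w\|_2^2$. By the trace inequality, for any $\varepsilon>0$ the right side of (14) is at most
$$
\varepsilon\|\Delta\theta\|_2^2+C_\varepsilon\|\nabla\theta\|_2^2 .
$$
Let $\nu=\min K'$. Add $\gamma$ times (13) to (14), with $\gamma>0$ small, and choose $\varepsilon=\gamma\nu/2$. This gives
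$$
\frac d{dt}\big(E+\gamma\|\nabla\theta\|_2^2\big)+\frac\delta4\|\nabla w\|_2^2+\frac{\gamma\nu}2\|\Delta\theta\|_2^2\le C\|\nabla\theta\|_2^2 .
$$
Let $\bar\rho$ be the mean of $\rho_0$. Identity (12) with $\Phi=(\rho-\bar\rho)^2$ and Poincaré's inequality give $\int_0^t\|\nabla\theta\|_2^2\le C\|\nabla\rho_0\|_2^2$ for all $t$.

So the approximate solutions are global and satisfy (7) uniformly in $n$. Apply Lemma 8 on each interval $[0,j]$ and take a diagonal subsequence. The limit satisfies (2), (5), (7) and $\rho(0)=\rho_0$. It satisfies (6) for $\phi\in\bigcup X_n$, and by density for all $\phi\in\mathcal V$.

On the torus or a convex domain, the right side of (14) is nonpositive. Since $E_n(0)\le E(0)$, Lemma 8 gives (8). ∎

## 5. Proof of Corollary 2

**(a)** Take $a=b=c=0$, $\eta=|\beta|$ and $\delta=\min f>0$. Then $B\ge0$ is (M), and $F=(\beta+|\beta|)K$.

If $\beta\le0$, then $F=0$. If $\beta>0$, then $f-\delta=\beta K$, so $F^2=4\eta K(f-\delta)$. If $\beta=0$, then $F=0$ for every $c$, and a large $c$ gives $B\ge0$ without (M).

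**(b)** As functions of the density $s$, we have $K'=\mu/(s\Pr)$ and $\mu'=-\omega\mu/s$. Hence
$$
q:=-f'/K'=1+2\omega\Pr\ge1 .
$$
So $f$ decreases, and (9) says exactly that $\delta:=f(R)>0$. Take $a=b=0$. We first choose $c$ so that
$$
B\ge0\qquad\text{and}\qquad p:=(1+c/s)\,q\in[1,9].
$$

In case (i), take $c=0$. Then $q\le9$, and $B=\mu/\Pr-\frac{d-1}dK\ge\frac{d-1}df>0$.

In case (ii), take $c=R/3$. Then $(s+c)K'\ge\frac43\mu>\frac23K$, so $B>0$. Since $\mu$ is nonincreasing in $s$,
$$
2\mu(R)>K(R)\ge\mu(R)\log(R/r).
$$
Thus $R/r<e^2$, and $p\le\frac52(1+e^2/3)<9$.

Now use $x=K(s)/K(R)\in[0,1]$ as the variable, and take $\eta=\int_0^1p\,dx$. Since $F'=(\eta-p)K'$, $F$ vanishes at both endpoints. For $0<x<1$, let $P_1,P_2\in[1,9]$ be the means of $p$ on $[0,x]$ and $[x,1]$. Then
$$
\eta=xP_1+(1-x)P_2,\qquad F=K(R)\,x(1-x)(P_2-P_1),\qquad f-\delta\ge K(R)(1-x).
$$
Cauchy–Schwarz gives $x(1-x)(\sqrt{P_1}+\sqrt{P_2})^2\le\eta$. Also $(\sqrt{P_2}-\sqrt{P_1})^2\le4$. Therefore
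$$
F^2\le4\eta\,K(R)^2x(1-x)\le4\eta K(f-\delta).
$$

**(c)** Here $K=\lambda(s-r)$, so (M) holds. The affine case follows from (a).

In the other case put $L=\lambda+2\max|\mu'|$, so that $|f'|\le L$. Take $a=b=c=0$ and $\eta=L/\lambda$. Then $0\le F\le2\eta K$, and
$$
f-\eta K\ge2\min\mu-(\lambda+L)(R-r)=:\delta>0 .
$$
Hence $F^2\le4\eta K\cdot\eta K\le4\eta K(f-\delta)$.

**(d)** The function $2\tilde\mu$ of [2, Theorem 3] is $\bar K=K+k_0$ for a constant $k_0$. The proof there uses $\tilde\mu\ge0$, that is, $k_0\ge0$. With $\bar f=f-k_0$, its hypotheses say that for some $\xi>0$,
$$
\bar f>0,\qquad m:=\min\big(sK'-\tfrac{d-1}d\bar K\big)>0,\qquad(\bar f-\xi\bar K)^2\le2\xi m\bar f .\tag{18}
$$
Take $c=0$, $\eta=\xi$ and $a=k_0+m$, and choose $b$ so that $F=\bar f+\xi\bar K$. Then $B\ge m/d$, and
$$
F^2\le4\xi\bar f\,(\bar K+m/2)<4\eta f\,(K+a).
$$
By compactness of $[r,R]$, (E) holds for small $\delta$. ∎

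**Remark.** Conditions (18) never reach the threshold (T). Fix the laws and $r$, and let $R$ increase to the first zero of $f$. Then $k_0<f(R)\to0$. The last inequality in (18), taken at $s=R$, forces $\xi\to0$. It then fails at $s=r$, where $\bar f\to2\mu(r)>0$.

## 6. Proof of Theorem 3

We show that the density becomes bounded above and below at once, with bounds independent of the velocity. The tool is the classical Nash–Moser iteration; see [11] for Nash's inequality.

**Lemma 9.** *Let $z\ge0$ be bounded on $[t_0,t]\times\mathbb T^d$. Suppose that for $p=2,4,8,\dots$ the function $\int z^p$ is absolutely continuous, with $\frac d{dt}\int z^p\le-\nu\|\nabla z^{p/2}\|_2^2$. Then*
$$
\|z(t)\|_\infty\le C\,\Gamma\sup_{[t_0,t]}\|z\|_1,\qquad\Gamma=1+\big(\nu(t-t_0)\big)^{-d/2}.
$$

*Proof.* Let $t_j=t-2^{-j}(t-t_0)$ and $m_j=\sup_{[t_j,t]}\int z^{2^j}$. On $[t_j,t]$, put $g=z^{2^j}$ and $y=\|g\|_2^2$. Nash's inequality gives
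$$
y\le C_1\|\nabla g\|_2^{2d/(d+2)}m_j^{4/(d+2)}+C_1m_j^2 .
$$
The function $y$ is nonincreasing, and $y'\le-C^{-1}\nu\,m_j^{-4/d}y^{1+2/d}$ as long as $y\ge2C_1m_j^2$. Integrating over $[t_j,t_{j+1}]$ gives $m_{j+1}\le C2^{jd/2}\Gamma m_j^2$. Hence $m_j^{1/2^j}\le C\Gamma m_0$. Let $j\to\infty$. ∎

**Step 1: approximation.** For large $n$, apply Lemma 6 with data $(\rho_{0,n},w_0)$ on the density interval $[r+\frac1n,\min\{R,n\}]$, keeping the given function $K$. In Lemma 7 take $a=c=0$ and $\eta=|\beta|$, and choose the additive constant so that $F=(\beta+|\beta|)K$.

Let $\beta_-=\max\{-\beta,0\}$ and $g=f(r)-\beta_-K$. Then $0\le g\le f(r)$, and
$$
Q=K|Aw|^2+g|Dw|^2+|\beta|B(\Delta\varphi)^2+
\begin{cases}\beta K|Dw-\nabla_0^2\varphi|^2,&\beta>0,\\ |\beta|K|\nabla_0^2\varphi|^2,&\beta<0.\end{cases}
$$
Every term is nonnegative, by (M). So $E_n$ is nonincreasing and the approximate solutions are global. Also $\limsup E_n(0)\le E(0)$. We drop the index $n$. Uniformly in $n$,
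$$
\sup_t\int\Big(\rho|w|^2+\rho|u|^2+\frac{|\nabla\theta|^2}\rho\Big)+\int_0^\infty\!\!\int\big(K|Aw|^2+g|Dw|^2\big)\le C.\tag{19}
$$
The masses are conserved and converge to $M=\int\rho_0>r$.

**Step 2: upper bound.** Only the case $R=\infty$ needs proof. Put $s_*=r+1$. By (M), $K(s)s^{-(d-1)/d}$ is nondecreasing. Using (M) again, $K'(s)\ge C^{-1}s^{-1/d}$ for $s\ge s_*$.

Let $N(t)=\max\{s_*,\|\rho(t)\|_\infty\}$, which is nonincreasing. By (12), Lemma 9 applies to $z=(\rho-s_*)_+$ on $[t/2,t]$, with $\nu=C^{-1}N(t/2)^{-1/d}$. It gives
$$
N(t)\le C+C\,t^{-d/2}N(t/2)^{1/2}.
$$
The quantity $S=\sup_{0<t\le1}t^dN(t)$ is finite for each $n$ and satisfies $S\le C+C\sqrt S$. Hence $N(t)\le C(1+t^{-d})$, uniformly in $n$.

**Step 3: lower bound.** Fix $\tau>0$, and let $N$ be a uniform upper bound for $\rho$ on $[\tau,\infty)$. Put $m=(M-r)/4$. For large $n$ we have $\int(\rho-r)\ge2m$. So for $t\ge\tau$ the set $\{\rho-r\ge m\}$ has measure at least $m/N$.

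Define
$$
z=\Big(\log\frac m{\rho-r}\Big)_+,\qquad\nu=\inf_{(r,r+m]}K'>0 .
$$
For each $n$ the function $z$ is bounded. For $p\ge2$, (12) gives
$$
\frac d{dt}\int z^p\le-\nu\int\big(p(p-1)z^{p-2}+p\,z^{p-1}\big)|\nabla z|^2.\tag{20}
$$
Take $p=2$ and keep the second term. Since $z$ vanishes on a set of measure at least $m/N$, Poincaré's inequality yields
$$
\frac d{dt}\int z^2\le-\frac{8\nu}9\|\nabla z^{3/2}\|_2^2\le-C^{-1}\int z^3\le-C^{-1}\Big(\int z^2\Big)^{3/2}.
$$
Thus $\|z(t)\|_2\le C/(t-\tau)$, whatever the size of $z(\tau)$.

By the first term in (20), Lemma 9 applies on $[2\tau,3\tau]$. It bounds $\|z(3\tau)\|_\infty$ uniformly in $n$. Since $\inf\rho$ is nondecreasing, $\rho-r$ has a uniform positive lower bound for $t\ge3\tau$.

**Step 4: the limit for positive times.** By Steps 2 and 3, on each $[\tau,\infty)$ the densities lie in a fixed compact subinterval of $I\setminus\{r\}$. There $\rho$, $K$ and $K'$ lie between positive constants.

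So (19) and (10) bound $w$ in $L^\infty\mathbf H\cap L^2_{\rm loc}\mathbf V$, and $\theta$ in $L^\infty H^1$. Then (13) bounds $\theta$ in $L^2_{\rm loc}H^2$. Lemma 8 and a diagonal argument give a limit with property 1.

Pass to the limit in $E_n(t)+\int_\tau^t\int Q_n\le E_n(0)$, and let $\tau\to0$. This gives property 3.

**Step 5: the initial time.** By (19), $\rho u$ is bounded in $L^\infty L^1$. So for smooth $\chi$,
$$
\Big|\int(\rho_n(t)-\rho_{0,n})\chi\Big|\le Ct\|\nabla\chi\|_\infty .
$$
Hence the limit attains $\rho_0$.

For the momentum, let $Z(s)=K(s)/\sqrt s$. Condition (M) implies $K\le2sK'$, so $0\le Z'\le K'/\sqrt s$. By (19), $\nabla Z(\rho)$ is bounded in $L^\infty L^2$. Since $Z$ is nondecreasing, $Z(\rho)$ is uniformly bounded on $\{\rho\le4M\}$. This set has measure at least $\frac12$ for large $n$. Poincaré's inequality therefore bounds $Z(\rho)$ in $L^\infty L^2$.

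For $v\in\{u,w\}$ and $\phi\in\mathcal V$, it follows that
$$
\Big|\int K\,Dv:\nabla\phi\Big|=\Big|\int v\cdot\operatorname{div}(K\,D\phi)\Big|
\le C\|\phi\|_{C^2}\|\sqrt\rho\,v\|_2\Big(\Big\|\frac{\nabla\theta}{\sqrt\rho}\Big\|_2+\|Z(\rho)\|_2\Big)\le C\|\phi\|_{C^2}.
$$
Now $2\mu=f(r)+(1+\beta)K$ and $\int Du:\nabla\phi=\int Dw:\nabla\phi$. Hence
$$
\int2\mu\,Du:\nabla\phi=\int g\,Dw:\nabla\phi+\int K\big(\beta_-Dw+(1+\beta)Du\big):\nabla\phi .
$$
Together with (19) and $g\le f(r)$, this bounds the inner integral of (6) in $L^2(0,t_1)$ by $C(t_1)\|\phi\|_{C^2}$, uniformly in $n$.

Lemma 8 identifies its weak limit on every $(\tau,t_1)$, hence on $(0,t_1)$. Also $\rho_{0,n}w_0\to\rho_0w_0$ in $L^1$, by dominated convergence. So (6) holds for $\phi\in\bigcup X_n$, and by $C^2$ density for all $\phi\in\mathcal V$. This proves property 2. ∎

## 7. Proof of Proposition 4

Take data $(\rho_0,\Lambda W)$ with $\Lambda\to\infty$. By (2), $\partial_t\rho|_{t=0}$ is affine in $\Lambda$. Identity (15) holds for smooth solutions, so
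$$
\mathcal E'(0)=\Lambda^2P+O(\Lambda),\qquad\mathcal E(0)=\frac{\Lambda^2}2\int\rho_0|W|^2+O(1),
$$
where
$$
P=-\int\big(f(\rho_0)|DW|^2+K(\rho_0)|AW|^2\big).
$$
Replacing $x$ by $x/\ell$ in the data multiplies $P/\int\rho_0|W|^2$ by $\ell^{-2}$. It therefore suffices to find a pair on $\mathbb R^d$ with $P>0$ and $\operatorname{div}W=0$, and with $W$ and $\rho_0-s_1$ compactly supported. By mollification, it is enough to have $W\in H^1$ and $\rho_0$ measurable with values in $[r,R]$.

For $d=2$, take the truncated Rankine vortex
$$
W=\big(\min\{1,|x|^{-2}\}-L^{-2}\big)_+\,x^\perp,
$$
with $\rho_0=r$ for $|x|<1$ and $\rho_0=s_1$ elsewhere. In the unit disc, $DW=0$ and $K(\rho_0)=0$. For $1<|x|<L$, we have $|DW|^2=2|x|^{-4}$ and $|AW|^2=2L^{-4}$. Thus
$$
P=-2\pi(1-L^{-2})\big(f(s_1)+K(s_1)L^{-2}\big).
$$
Since $f(s_1)<0$, this is positive for large $L$. Call this value $P_2$.

For $d=3$, take the field $\chi(x_3/h)\,(W(x_1,x_2),0)$ with $0\ne\chi\in C_c^\infty(-1,1)$. Let $\rho_0=r$ on $\{x_1^2+x_2^2<1,\ |x_3|<h\}$ and $\rho_0=s_1$ elsewhere. The field is divergence-free, and $P=hP_2\int\chi^2+O(1/h)$. This is positive for large $h$. ∎

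## References

1. D. Bresch, E. H. Essoufi, M. Sy, *Effect of density dependent viscosities on multiphasic incompressible fluid models*, J. Math. Fluid Mech. 9 (2007).
2. D. Bresch, V. Giovangigli, E. Zatorska, *Two-velocity hydrodynamics in fluid mechanics: Part I. Well posedness for zero Mach number systems*, J. Math. Pures Appl. 104 (2015); arXiv:1411.5482.
3. J. A. Carrillo, A. Jüngel, P. A. Markowich, G. Toscani, A. Unterreiter, *Entropy dissipation methods for degenerate parabolic problems and generalized Sobolev inequalities*, Monatsh. Math. 133 (2001).
4. R. Danchin, X. Liao, *On the well-posedness of the full low Mach number limit system in general critical Besov spaces*, Commun. Contemp. Math. 14 (2012).
5. P. Embid, *Well-posedness of the nonlinear equations for zero Mach number combustion*, Comm. Partial Differential Equations 12 (1987).
6. E. Kacedan, K. Soga, *Existence of global weak solutions of inhomogeneous incompressible Navier–Stokes equations with mass diffusion*, arXiv:2303.08679.
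7. A. V. Kazhikhov, Sh. Smagulov, *The correctness of boundary-value problems in a diffusion model of an inhomogeneous fluid*, Sov. Phys. Dokl. 22 (1977).
8. X. Liao, *A global existence result for a zero Mach number system*, J. Math. Fluid Mech. 16 (2014); arXiv:1403.3154.
9. P.-L. Lions, *Mathematical Topics in Fluid Mechanics, Vol. 2*, Oxford University Press, 1998.
10. R. J. McCann, *A convexity principle for interacting gases*, Adv. Math. 128 (1997).
11. J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958).
12. M. Sy, *A remark on the Kazhikhov–Smagulov type model: the vanishing initial density*, Appl. Math. Lett. 18 (2005).
13. W. Tan, *Two-velocity hydrodynamics in fluid mechanics: global existence for 2D case*, Nonlinearity 34 (2021).
14. J. Zhang, *Well-posedness for 2D combustion model in bounded domains and Serrin-type blowup criterion*, arXiv:2301.02976.
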